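# How thick is the stretched horizon in DSSYK–de Sitter? An exact answer from the 't Hooft model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Susskind has argued that the order-$N$ horizon entropy of the 't Hooft model, the proposed bulk dual of DSSYK$_\infty$, lies within a Planck length of the horizon. His argument applies the deconfinement temperature of a uniform plasma point by point in Rindler space. I compute the entropy density in Rindler space directly and find that this step fails. The order-$N$ layer has string-scale thickness. At large $N$ its thickness and its total entropy are given in closed form for every quark mass, and for massless quarks the thickness is between $1.029$ and $1.040$ string lengths. Two-sided bounds confirm the conclusion at every finite $N$.

## 1 Notation and Scales

The question is which of two lengths controls the entropy, so I begin by fixing both.

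### Coupling Constants

The theory is two-dimensional $SU(N)$ QCD with one fundamental quark of Lagrangian mass $m$, coupling $g$, and $\mathrm{tr}\,T^aT^b=\frac12\delta^{ab}$ [1]. Define

$$
\kappa=\frac{g^2N}{2\pi},\qquad \kappa_N=\kappa\Big(1-\frac1{N^2}\Big),\qquad \mu_0^2=\frac{g^2(N+1)}{2\pi}. \tag{1.1}
$$

The large-$N$ string tension is $\tau=\Lambda^2=\pi\kappa/2$. The symbol $\lambda=g_{open}^2$ is reserved for the DSSYK parameter. As in the proposed duality [2,3], $N\to\infty$ is taken with $m^2/\kappa$ and $\lambda$ fixed.

### Scales

In the dictionary of [4],

$$
\ell_{string}=\frac1\Lambda,\qquad \ell_{planck}=\sqrt{\frac\lambda N}\;\ell_{string}. \tag{1.2}
$$

McLerran and Sen [5] found that a uniform plasma deconfines at a temperature of order $T_c=\Lambda\sqrt N$. The corresponding length is

$$
\rho_c\equiv T_c^{-1}=\frac{\ell_{string}}{\sqrt N}=\frac{\ell_{planck}}{g_{open}}. \tag{1.3}
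$$

### Inputs

I work in the flat-space limit, where the static patch is a Rindler wedge and $\rho$ is proper distance from the horizon. The derivations use three standard facts.

1. The vacuum restricted to the wedge is $e^{-\beta H_R}/Z$ at $\beta=2\pi$, where $H_R=\int_0^\infty d\rho\,\rho\,T^{00}$ [6].
2. The mass spectrum and the matrix elements of quark bilinears are those of the light-front Hamiltonian in light-cone gauge.
3. At $N=\infty$ this Hamiltonian preserves the quark–antiquark sector, where it is 't Hooft's operator [1,7].

The duality itself is needed only for interpretation.

## 2 The Phase Boundary

Sekino and Susskind [2], and then Miyashita, Sekino and Susskind [3], identified the stretched horizon with the boundary between hot and cold QCD, and placed it at $\ell_{string}$. Susskind [4] later withdrew this estimate because a uniform plasma has no transition at $T\sim\Lambda$. Equating the local temperature with $T_c$, he moved the boundary to $\rho_c$.

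Both estimates assume that matter at $\rho$ behaves like a uniform system at $T(\rho)=1/\beta\rho$. But this temperature changes by order one over a single thermal wavelength, so the assumption needs a test.

The entropy density can be defined without it. Let $p(\rho)=\langle T^{11}(\rho)\rangle_\beta$ be the pressure, and set

$$
s(\rho)=\frac{\partial p(\rho)}{\partial T(\rho)}=-\beta^2\rho\,\partial_\beta\, p(\rho)\Big|_{\beta=2\pi}. \tag{2.1}
$$

To see what this measures, insert a small proper length $\delta L$ of space at $\rho$, leaving the redshift unchanged. Then $\delta\log Z=\beta\rho\,p\,\delta L$, and therefore $\delta S=(1-\beta\partial_\beta)\,\delta\log Z=s\,\delta L$. The quantity $s$ is gauge invariant and needs no cutoff. In a uniform plasma it is the ordinary entropy density, so it is the quantity that the earlier arguments estimate.

Free massless quarks have $s=N/6\rho$. I define the thickness of the stretched horizon by

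$$
\rho_{sh}^2=\frac{12}{N}\int_0^\infty d\rho\,\rho^2 s(\rho). \tag{2.2}
$$

For a free plasma that ends abruptly, $\rho_{sh}$ is exactly the position of its edge.

Write $h(y)=y\coth y-1$ and $\Phi(z)=zK_1(z)$. The results of this section are the following.

**A. Large $N$.** For every quark mass,

$$
\boxed{\;\rho_{sh}^2=\frac{12}{\pi^4}\int_0^\infty\frac{dy\;y^4}{\sinh^2y\;\big[m^2+\kappa\,h(y)\big]}\;} \tag{2.3}
$$

When $m\to0$ after $N\to\infty$, this gives $1.029<\rho_{sh}/\ell_{string}<1.040$.

**B. Every $N\ge2$, with $m>0$.** The right side of (2.3) is a lower bound on $\rho_{sh}^2$. Moreover,

$$
\frac{4}{10m^2+15\kappa}\;\le\;\rho_{sh}^2\;\le\;\frac4N\left[\frac{N-1}{4m^2+\mu_0^2}+\frac1{4m^2}\right]. \tag{2.4}
$$

**C. Every $N\ge2$, with $m=0$.** At every distance,

$$
\Phi(\sqrt6\,\mu_0\rho)\;\le\;\frac{6\rho\,s(\rho)-1}{N-1}\;\le\;\Phi(\mu_0\rho). \tag{2.5}
$$

The subtracted $1$ is the free massless boson of baryon number.

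**D. The entropy outside the Planck layer.** As $N\to\infty$,

$$
\int_{\rho_c}^\infty d\rho\;s(\rho)=\frac N{12}\log N\,\big(1+o(1)\big). \tag{2.6}
$$

For $m=0$ the free boson is left out of this integral.

In the picture of [4], the region outside $\rho_c$ is confined and holds little entropy. Equation (2.6) shows that its entropy grows faster than $N$.

### 2.1 The Entropy Density

This subsection applies to any two-dimensional field theory and is not new. It is the two-dimensional case of Smolkin and Solodukhin's formula for the stress tensor on a cone [8], which I rederive to fix normalizations.

Let $H_L=\int_0^\infty d\rho'\rho'\,T^{00}(-\rho')$. Boost invariance gives $H_R|0\rangle=H_L|0\rangle$. Suppose a local operator $O$ has the connected equal-time correlator $\langle T^{00}(-\rho')O(\rho)\rangle_c=G''(\rho+\rho')$, with $G$ decaying at infinity. Then

$$
\partial_\beta\langle O(\rho)\rangle=-\langle O(\rho)H_L\rangle_c=-\int_0^\infty d\rho'\rho'\,G''(\rho+\rho')=-G(\rho). \tag{2.7}
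$$

The two operators never touch, so no contact terms enter.

For covariantly normalized states of mass $M_\alpha$, conservation and Lorentz invariance require

$$
\langle0|T^{\mu\nu}(0)|\alpha,P\rangle=(P^\mu P^\nu-\eta^{\mu\nu}P^2)F_\alpha .
$$

The spectral density

$$
c(\mu)=12\pi\sum_\alpha|F_\alpha|^2\,\delta(\mu-M_\alpha) \tag{2.8}
$$

is positive and integrates to the ultraviolet central charge [9], which here is $N$. I write $\langle\!\langle\,\cdot\,\rangle\!\rangle$ for averages in the probability measure $c(\mu)\,d\mu/N$.

Now take $O=T^{11}$. Each state contributes the propagator $K_0(\mu r)/2\pi$, multiplied by $(P^1)^2\to-\partial_r^2$ and $(P^0)^2\to\mu^2-\partial_r^2$. Since $(\mu^2-\partial_r^2)K_0(\mu r)=-(\mu/r)K_1(\mu r)$,

$$
G(r)=\frac1{24\pi^2}\int d\mu\;c(\mu)\,\frac\mu r\,K_1(\mu r).
$$

Equations (2.1) and (2.7), together with $\int_0^\infty z^2K_1(z)\,dz=2$, give

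$$
s(\rho)=\frac N{6\rho}\,\langle\!\langle\Phi(\mu\rho)\rangle\!\rangle,\qquad \rho_{sh}^2=4\,\langle\!\langle\mu^{-2}\rangle\!\rangle. \tag{2.9}
$$

The representation $\Phi(z)=\int_0^\infty e^{-v-z^2/4v}dv$ shows that $\Phi$ falls from $1$ to $0$ and is convex in $z^2$. The profile is therefore smooth, and the phase boundary is a crossover.

### 2.2 The State Created by the Stress Tensor

Let $\psi_+$ be the canonically normalized dynamical component of the quark field. In light-cone gauge,

$$
T^{++}=\tfrac i2\big(\psi_+^\dagger\partial_-\psi_+-\partial_-\psi_+^\dagger\,\psi_+\big).
$$

Acting on the light-front vacuum, this operator creates one color-singlet pair with momenta $xP^+$ and $(1-x)P^+$. Its amplitude is $P^+u(x)/2$, where

$$
u(x)=2x-1 .
$$

This holds at every $N$. Thus $c(\mu)/N$ is the spectral measure of the mass in the normalized pair state $\sqrt3\,u$. This measure has been studied numerically in [10,11].

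Expand the color current as $J^a=\int dk\,e^{-ikx^-}J^a_k/\sqrt{2\pi}$. The mass operator is

$$
M^2=m^2\sum_{\text{partons}}\frac1{x_i}+2g^2P^+\int_0^\infty\frac{dk}{k^2}\,J^a_{-k}J^a_k . \tag{2.10}
$$

Set $P^+=1$ and act with $J^a_k$ on a singlet pair with wavefunction $\phi$. It lowers the momentum of either the quark or the antiquark, with opposite signs. The squared norm of the result, summed over $a$, is

$$
\frac{N^2-1}{4\pi N}\int_0^{1-k}dx\,|\phi(x+k)-\phi(x)|^2 .
$$

Hence the expectation value of $M^2$ in a pair state is $(\phi,H_{\kappa_N}\phi)$. Here $(\cdot,\cdot)$ is the inner product of $L^2(0,1)$, and

$$
(\phi,H_\kappa\phi)=m^2\int_0^1\frac{|\phi|^2\,dx}{x(1-x)}+\frac\kappa2\int_0^1\!\!\int_0^1\frac{|\phi(x)-\phi(x')|^2}{(x-x')^2}\,dx\,dx' \tag{2.11}
$$

is 't Hooft's quadratic form.

At $N=\infty$ the mesons are the orthonormal real eigenfunctions $H_\kappa\phi_n=M_n^2\phi_n$. The standard normalization [7] is $\langle0|\psi_+^\dagger\psi_+|n\rangle=P^+\sqrt{N/\pi}\int\phi_n\,dx$. Including the weight $P^+u/2$ gives

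$$
F_n=\frac12\sqrt{\frac N\pi}\,(u,\phi_n),\qquad s(\rho)=\frac N2\sum_n(u,\phi_n)^2\,M_nK_1(M_n\rho). \tag{2.12}
$$

This is the complete profile at order $N$. It is proportional to $N$, and its only scales are the meson masses.

### 2.3 The Thickness at Large N

The meson sum in $\rho_{sh}^2=12\,(u,H_\kappa^{-1}u)$ can be done without knowing the spectrum. I use the rapidity variable of Fateev, Lukyanov and Zamolodchikov [12]:

$$
\theta=\log\frac x{1-x},\qquad w=x(1-x)=\frac{dx}{d\theta},\qquad u=\tanh\frac\theta2 .
$$

In this variable,

$$
\frac{dx\,dx'}{(x-x')^2}=\frac{d\theta\,d\theta'}{4\sinh^2\frac{\theta-\theta'}2},\qquad \int_{-\infty}^\infty\frac{(1-\cos\nu t)\,dt}{4\sinh^2(t/2)}=h(\pi\nu).
$$

The form (2.11) is therefore diagonal in the Fourier variable $\nu$ conjugate to $\theta$:

$$
H_\kappa=w^{-1}f(-i\partial_\theta),\qquad f(\nu)=m^2+\kappa\,h(\pi\nu). \tag{2.13}
$$

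We also have

$$
wu=-\partial_\theta w,\qquad \partial_\theta u=2w,\qquad \hat w(\nu)=\frac{\pi\nu}{\sinh\pi\nu}. \tag{2.14}
$$

Since $H_\kappa^{-1}u=f^{-1}(wu)$, Plancherel's theorem gives

$$
(u,H_\kappa^{-1}u)=\int d\theta\;(wu)\,f^{-1}(wu)=\int\frac{d\nu}{2\pi}\,\frac{\nu^2\,\hat w(\nu)^2}{f(\nu)} .
$$

Substituting $y=\pi\nu$ yields (2.3).

To obtain numbers, use

$$
I_a=\int_0^\infty\frac{y^a\,dy}{\sinh^2y}=2^{1-a}\,\Gamma(a+1)\,\zeta(a),\qquad \int_0^\infty\frac{y^a\,h(y)\,dy}{\sinh^2y}=\frac{a-1}2\,I_a . \tag{2.15}
$$

The second identity is an integration by parts. In particular $I_2=\pi^2/6$, $I_4=\pi^4/30$ and $I_6=\pi^6/42$.

Lambert's continued fraction $h=y^2/(3+y^2/(5+y^2/(7+\cdots)))$ implies

$$
\frac1{5+y^2/7}\;\le\;\frac1{h(y)}-\frac3{y^2}\;\le\;\frac15 . \tag{2.16}
$$

Insert this in (2.3) at $m=0$. On the lower side, apply Jensen's inequality with the weight $y^4/\sinh^2y$. The result is

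$$
\frac6{\pi^2}+\frac{2}{25\,(1+\pi^2/49)}\;\le\;\kappa\rho_{sh}^2\;\le\;\frac6{\pi^2}+\frac2{25}.
$$

Thus $0.6745<\kappa\rho_{sh}^2<0.6880$. With $\ell_{string}^{-2}=\pi\kappa/2$, this completes **A**.

### 2.4 Finite N

One might worry that the $1/N$ expansion misses something at distances as short as $\ell_{string}/\sqrt N$. The following inequalities rule this out.

**Lower bound.** For a positive operator $Q$,

$$
\langle\psi|Q^{-1}|\psi\rangle=\sup_v\big[\,2\,\mathrm{Re}\langle\psi|v\rangle-\langle v|Q|v\rangle\,\big].
$$

Take $Q=M^2+t$ with $t\geq0$, and restrict $v$ to singlet pairs. Since $H_{\kappa_N}\le H_\kappa$,

$$
\Big\langle\!\!\Big\langle\frac1{\mu^2+t}\Big\rangle\!\!\Big\rangle\;\ge\;3\,\big(u,(H_\kappa+t)^{-1}u\big). \tag{2.17}
$$

At $t=0$ this says that (2.3) is a lower bound at every $N$. By (2.15), the mean of $h$ in the weight $y^4/\sinh^2y$ is $3/2$. Jensen's inequality then gives the left side of (2.4).

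**Upper bound.** I use the Sugawara decomposition, familiar from studies of the $QCD_2$ spectrum [13]. The momentum splits into commuting nonnegative color and baryon-number parts:

$$
P^+=P_c+P_b,\qquad P_c=\frac{4\pi}{N+1}\int_0^\infty dk\,J^a_{-k}J^a_k .
$$

On states of total momentum $P^+$, the mode $J^a_k$ vanishes for $k>P^+$. We may therefore bound $k^{-2}$ below by $(P^+)^{-2}$ in (2.10). Every non-vacuum state of zero baryon number has at least two partons, so $\sum1/x_i\ge4$. Hence

$$
M^2\;\ge\;4m^2+\mu_0^2\,\frac{P_c}{P^+}. \tag{2.18}
$$

The state $T^{++}|0\rangle$ is the sum of two orthogonal pieces, whose weights are their central charges. The color piece has weight $N-1$ and $P_c=P^+$. The baryon-number piece has weight $1$ and $P_c=0$. Inversion reverses operator inequalities, so (2.18) and (2.9) give the right side of (2.4). This proves **B**.

**Massless quarks.** At $m=0$, $M^2$ commutes with $P_c$ and annihilates the baryon-number piece. Thus $c(\mu)$ consists of a unit weight at $\mu=0$ and a weight $N-1$ supported on $\mu\ge\mu_0$.

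The mean of $\mu^2$ is an expectation value in a pair state, so (2.11) gives it exactly:

$$
\int d\mu\,c(\mu)\,\mu^2=3N\,(u,H_{\kappa_N}u)=6N\kappa_N=6(N-1)\mu_0^2 .
$$

The color piece therefore has mean square mass $6\mu_0^2$. Convexity of $\Phi$ in $z^2$ gives the lower bound in (2.5), and monotonicity gives the upper bound. This proves **C**.

### 2.5 Between the Planck and String Scales

For $m=0$, integrate (2.5). The color entropy outside $\rho$ lies between $\frac{N-1}6K_0(\sqrt6\mu_0\rho)$ and $\frac{N-1}6K_0(\mu_0\rho)$. At $\rho=\rho_c$, both equal $\frac N{12}\log N+O(N)$.

For $m>0$, start from

$$
\Phi(z)=z\int_0^\infty e^{-z\cosh v}\cosh v\,dv\;\ge\;z\int_0^\infty e^{-z\cosh v}\sinh v\,dv=e^{-z}.
$$

It follows that, for any $\delta>0$,

$$
1-\Phi(z)\le\min(1,z)\le\delta+\frac{2z^2}{\delta^2+z^2}.
$$

Put $z=\mu\rho$ and $t=\delta^2/\rho^2$, average over $\mu$, and use (2.17):

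$$
0\;\le\;1-\frac{6\rho\,s(\rho)}N\;\le\;\delta+2\Big[1-3t\,\big(u,(H_\kappa+t)^{-1}u\big)\Big]. \tag{2.19}
$$

The bracket does not depend on $N$, and it tends to zero as $t\to\infty$. So for every $\eta>0$ there is a distance $\rho_1$, independent of $N$, such that

$$
(1-\eta)\frac N{6\rho}\le s(\rho)\le\frac N{6\rho}\qquad\text{for all }\rho<\rho_1 .
$$

By (2.2), the entropy beyond $\rho_1$ is at most $N\rho_{sh}^2/12\rho_1^2$, which is $O(N)$ by (2.4). Since $\log(\rho_1/\rho_c)=\frac12\log N+O(1)$, this proves **D**.

Each factor of $e$ in distance thus contributes $N/6$ to the entropy, on both sides of $\rho_c$. At leading order, nothing in the profile marks the Planck scale.

## 3 The Total Entropy

The integral of $s$ fixes the logarithmic divergence of the wedge entropy $S=(1-\beta\partial_\beta)\log Z$. Its finite part needs a separate calculation.

Two earlier papers studied entanglement in the 't Hooft model. Goykhman [14] wrote the length derivative of the entropy of an interval as a sum over mesons. Terms attached to a single endpoint, which are the subject here, drop out of that derivative. Liu, Nowak and Zahed [15] expressed the order-$N$ term through a dressed quark propagator. As they note, that expression is gauge dependent in general, and its dressed mass squared $m^2-\kappa$ is negative for light quarks.

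I find that, at order $N$, the wedge has the entropy of $N$ free Dirac fermions of mass $M_*$:

$$
\boxed{\;S=\frac N6\log\frac1{M_*\epsilon},\qquad \log M_*^2=\frac6{\pi^2}\int_0^\infty\frac{dy\;y^2}{\sinh^2y}\,\log\!\big[m^2+\kappa\,h(y)\big]\;} \tag{3.1}
$$

The cutoff $\epsilon\to0$ is normalized so that free quarks have $S=\frac N6\log(1/m\epsilon)$.

### 3.1 Derivation

Following [16,17], differentiate with respect to the mass. Since $\partial_m\log Z=-\beta\int d\rho\,\rho\,\langle\bar\psi\psi\rangle_\beta$,

$$
m\,\partial_mS=4\pi^2\int_0^\infty d\rho\;\rho\;\partial_\beta\langle m\bar\psi\psi(\rho)\rangle .
$$

Let $B_\alpha=\langle0|m\bar\psi\psi|\alpha\rangle$. For this operator, (2.7) applies with $G(r)=-\frac1{2\pi}\sum_\alpha F_\alpha B_\alpha^*K_0(M_\alpha r)$. Using $\int_0^\infty zK_0(z)\,dz=1$,

$$
m\,\partial_mS=2\pi\sum_\alpha\frac{F_\alpha B^*_\alpha}{M_\alpha^2}. \tag{3.2}
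$$

On the light front, $m\bar\psi\psi=\frac{m^2}2\big[\psi_+^\dagger(i\partial_-)^{-1}\psi_++\text{h.c.}\big]$. It weights a pair by

$$
\frac{m^2}{2P^+}\Big(\frac1x-\frac1{1-x}\Big)=-\frac{m^2}{2P^+}\,\frac uw .
$$

Therefore $B_n=-\frac{m^2}2\sqrt{N/\pi}\,(u/w,\phi_n)$, and

$$
m\,\partial_mS=-\frac{Nm^2}2\sum_n\frac{(u,\phi_n)\,(\phi_n,u/w)}{M_n^2}. \tag{3.3}
$$

The function $u/w$ is not square integrable, so completeness cannot be used yet. Define $\chi=f^{-1}u$ as a function of $\theta$. For $m>0$, the symbol $1/f$ is analytic in a strip and falls as $1/|\nu|$. Its kernel is thus integrable, and $\chi$ is smooth and bounded.

Each $\phi_n$ vanishes as a power at $x=0$ and $x=1$, so it decays exponentially in $\theta$. We may therefore move $f$ onto it:

$$
(\phi_n,u/w)=\int d\theta\,\phi_n\,f\chi=\int d\theta\,(f\phi_n)\,\chi=M_n^2\,(\phi_n,\chi).
$$

The sum in (3.3) now equals $(u,\chi)$ by Parseval's identity. It converges absolutely, which also justifies exchanging it with the $\rho$ integral. By (2.14),

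$$
(u,\chi)=\int d\theta\;w\,\partial_\theta\chi=2\int d\theta\;w\,f^{-1}w=2\int\frac{d\nu}{2\pi}\frac{\hat w(\nu)^2}{f(\nu)} .
$$

Hence

$$
m\,\partial_mS=-\frac N{\pi^2}\int_0^\infty\frac{dy\;y^2}{\sinh^2y}\;\frac{m^2}{m^2+\kappa\,h(y)}. \tag{3.4}
$$

One integration constant remains. For $m^2\gg\kappa$ the interaction is a small perturbation of free massive quarks, so $S$ must approach the free value. This is the usual normalization in which the flux-free vacuum of pure Yang–Mills theory has no entropy. Integrating (3.4) down from large $m$ gives (3.1).

### 3.2 Size and Checks

For all quark masses,

$$
m^2+\frac\kappa7\;<\;M_*^2\;\le\;m^2+\frac\kappa2 . \tag{3.5}
$$

To see this, let a bar denote the average with the unit-mass weight $(6/\pi^2)\,y^2/\sinh^2y$. The upper bound is Jensen's inequality with $\overline h=1/2$.

For the lower bound, the geometric mean is superadditive, so $M_*^2\ge m^2+\kappa\exp\overline{\log h}$. From (2.15),

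$$
\overline{y^2}=\frac{\pi^2}5,\qquad \overline{\log y}=\frac32-\gamma-\log2+\frac{\zeta'(2)}{\zeta(2)}=-0.3403\ldots
$$

Equation (2.16) gives $h\ge y^2/(3+y^2/5)$. A further use of Jensen's inequality yields

$$
\overline{\log h}\;\ge\;2\,\overline{\log y}-\log\Big(3+\frac{\pi^2}{25}\Big)>-1.91>-\log7 .
$$

So $M_*$ is independent of $N$, and it remains of order $\Lambda$ in the chiral limit. If the entropy ended at $\rho_c$, then $M_*$ would be of order $T_c$.

There are checks at both ends of the mass range.

*Free quarks.* At $\kappa=0$, (3.4) gives $m\,\partial_mS=-N/6$, the known free-fermion result.

*Light quarks.* As $m\to0$, the integral in (3.4) is dominated by small $y$, where $h\simeq y^2/3$. This gives

$$
\partial_mS\to-\frac{N\sqrt3}{2\pi\sqrt\kappa}. \tag{3.6}
$$

Betzios [18] recently solved the meson equation on de Sitter space of radius $R$. In the chiral limit he found

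$$
\langle\bar\psi\psi\rangle=-N\sqrt{\frac\kappa{12}-\frac1{4\pi^2R^2}} .
$$

On the Euclidean sphere this implies

$$
\partial_m\log Z=-4\pi R^2\langle\bar\psi\psi\rangle=4\pi R^2N\sqrt{\frac\kappa{12}}-\frac{N\sqrt3}{\pi\sqrt\kappa}+O(R^{-2}).
$$

The first term is vacuum energy. The second is the entropy term for the two horizons of the static patch, and it is exactly twice (3.6). This independent agreement tests (3.4) at strong coupling.

## 4 Comparison with String Theory

The results above do not conflict with McLerran and Sen. Worldsheet topology explains why their temperature does not locate the stretched horizon. This section is interpretation, and none of the derivations depend on it.

A term of order $N$ comes from a single quark loop bounding a disc. To depend on temperature, the loop must wind around Euclidean time.

**In a uniform system,** Euclidean space is a cylinder, and a winding loop bounds no disc. The first thermal term is the annulus, of order $N^0$, which describes a gas of mesons. About $T^2/\Lambda^2$ mesons are lighter than $T$, so $s\sim T^3/\Lambda^2$. This reaches the quark value $NT$ only at $T\sim T_c$.

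**In Rindler space,** Euclidean time is a polar angle, and the thermal circle at $\rho$ does bound a disc. The planar Wilson loop around it is $e^{-\pi\tau\rho^2}$. Winding quarks are therefore unsuppressed for all $\rho\ll\ell_{string}$.

The local-temperature argument omits this disc. For $\rho_c\ll\rho\ll\ell_{string}$, it underestimates the entropy density by a factor of order $(\rho/\rho_c)^2$.

The same point is visible in (2.12). A meson enters with weight $3N(u,\phi_n)^2$, whereas in a thermal gas each species has weight one. A change of $\beta$ acts as a source at the horizon for a coherent meson field of amplitude $\sqrt N$.

Susskind and Uglum [19] proposed that horizon entropy in closed string theory comes from genus-zero worldsheets that cover the tip of the Euclidean cone. Equation (3.1) is an exactly calculable open-string counterpart. In closed string theory the Hagedorn temperature is itself of order $M_{string}$, so the two ways of locating the layer agree. The 't Hooft model separates them by a factor $\sqrt N$, and the entropy follows the string length.

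## 5 Summary and Conclusion

The temperature $T_c\sim g_{open}M_{planck}$ of [4] is the deconfinement scale of a uniform plasma, but it does not determine where the horizon entropy lies. In Rindler space the entropy density keeps its free-quark value $N/6\rho$ through the Planck scale. It falls off only at distances set by the meson masses.

The string-scale estimate of [2,3] was therefore correct, although no phase transition occurs there. It is now replaced by the profile (2.12), the thickness (2.3) and the total entropy (3.1), each exact at leading order in $N$. The bounds (2.4) and (2.5) hold at every $N$.

There is also a consequence for the duality. The Hilbert space of DSSYK$_\infty$ holds an entropy $N\log2$ [3]. By (2.6), a bulk field theory valid down to $\rho_c$ would require $\frac N{12}\log N$, which is more than that at large $N$. If the SYK fermions supply the horizon entropy, the field-theory description must end at a distance that stays a fixed fraction of $\ell_{string}$ as $N\to\infty$.
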